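# One Ordering for Many Densities: Tight Bounds for the Generalized Mean Densest Subgraph Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-mean densest subgraph problem asks for a subgraph maximizing the $p$-th power mean of its degrees. It contains the maxcore problem ($p=-\infty$) and the densest subgraph problem ($p=1$). Veldt, Benson and Kleinberg, who introduced it, asked whether a single vertex ordering can give good solutions for a wide range of $p$. Chekuri and Torres showed that minimum-degree peeling loses only a factor of $2$ for all $p\le1$. We answer the question for every interval of exponents that reaches above $1$. No ordering achieves a constant factor on such an interval, however short it is. On $[1,\infty]$, the best possible worst-case factor is $\Theta(\sqrt{\log n}/(\log\log n)^{3/2})$. It is $\Theta((\log n/\log\log n)^{1/(2a)})$ on $[a,\infty]$ for $a>1$, it is $(\log n)^{9/16+o(1)}$ on $[0,\infty]$, and it is polynomial once negative exponents are included. The lower bounds are unconditional, and the upper bounds are attained in deterministic near-linear time. We also compute, in near-linear time for fixed $\varepsilon$, a list of $O(\sqrt{\log n/\varepsilon})$ subgraphs that contains a $(1-\varepsilon)$-approximation for every $p\ge1$.

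## 1 Introduction

Dense subgraphs are used to find communities, functional modules and anomalies in networks, and the appropriate notion of density depends on the application [LMFB23]. Veldt, Benson and Kleinberg [VBK21a] placed several notions on a common scale. For a graph $G=(V,E)$ and a nonempty $S\subseteq V$, let $d_S(v)$ be the degree of $v$ in $G[S]$, and put
$$M_p(S)=\Big(\frac1{|S|}\sum_{v\in S}d_S(v)^p\Big)^{1/p},\qquad M_p^*=\max_S M_p(S).$$
The cases $p\in\{-\infty,0,\infty\}$ are defined by limits. Computing $M_p^*$ is the *$p$-mean densest subgraph problem* ($p$-mean DSG). It is solvable in polynomial time for $p\ge1$ [VBK21a] and NP-hard for finite $p<1$ [CT23, CCTZ24].

The standard fast algorithms for these problems are *peeling* algorithms. They delete vertices one at a time and return the best intermediate set. The sets they inspect are the prefixes of one ordering of $V$, namely the reverse of the deletion order.

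One ordering can serve many objectives. Deleting a vertex of minimum degree solves the maxcore problem [MB83] and gives a $\frac12$-approximation for $p=1$ [Cha00]. Chekuri and Torres [CT23] showed that the same ordering gives a $\frac12$-approximation for every $p\le1$. For $p>1$ it can be arbitrarily bad, and the peeling rule that replaces it depends on $p$ [VBK21a].

**Motivation for this work.** A user seldom knows the right $p$ in advance. One would like an analogue of the core decomposition: a single nested family in which changing $p$ only adds or removes vertices. Veldt et al. [VBK21a, Section 7] closed their paper with two questions. The first, on the complexity of the range $p<1$, is the subject of [CT23, CCTZ24]. The second asks whether a single peeling algorithm, or any other ordering method, can approximate the objective well over a wide range of $p$. They point out that this is open even for $p\ge1$. This paper answers the second question.

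### 1.1 Our Results

The *loss* of a set $S$ at $p$ is $M_p^*/M_p(S)$. The loss of an ordering at $p$ is the least loss of its prefixes, and its loss on an interval is the supremum over that interval. Let $\nu_{a,b}(n)$ be the least $R$ such that every graph with at most $n$ vertices and at least one edge has an ordering of loss at most $R$ on $[a,b]$. For $b\le1$, we have $\nu_{a,b}(n)\le2$ by [CT23].

**The best ordering for each interval.** Our main theorem covers all remaining intervals. Below, $m$ is the number of edges.

**Theorem 1.1.** *Fix $-\infty\le a<b\le\infty$ with $b>1$.*

1. *If $a>1$, then $\nu_{a,b}(n)=\Theta\big((\log n/\log\log n)^{1/(2a)}\big)$.*
2. *If $0<a\le1$, then $\nu_{a,b}(n)=\Theta\big(\sqrt{\log n}/(\log\log n)^{3/2}\big)$.*
3. *If $a=0$, then $\nu_{a,b}(n)$ lies between $\Omega\big((\log n)^\kappa/(\log\log n)^{3/2}\big)$ and $O\big((\log n)^\kappa\big)$. Here $\kappa=9/16$ if $b\ge4/3$, and $\kappa=(3b-2)/(2b^2)$ otherwise.*
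4. *If $a<0$, then $\nu_{a,b}(n)=n^{\Theta(1)}$.*

*An ordering attaining each upper bound can be computed deterministically in $\tilde O(m)$ time.*

The lower bounds hold for all orderings, regardless of how they are computed. Thus the constant-factor guarantee of [CT23] stops exactly at $p=1$. For each $p\ge1$ the problem can be solved exactly, so in this range the entire loss comes from requiring the solutions to be nested.

**An approximation scheme for all $p\ge1$ at once.** Without nestedness, the loss can be made arbitrarily close to $1$.

**Theorem 1.2.** *For $\varepsilon\in(0,\frac12]$, a deterministic $\tilde O(m/\varepsilon^3)$-time algorithm outputs $O(\sqrt{\log n/\varepsilon})$ sets such that, for every $p\in[1,\infty]$, one of them satisfies $M_p(S)\ge(1-\varepsilon)M_p^*$.*

For comparison, the near-linear time algorithm of [CT23] handles one value of $p$ and has ratio $((1-\varepsilon)/(p+1))^{1/p}$.

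**Several orderings.** For fixed $\varepsilon$, the number of sets in Theorem 1.2 is optimal. This remains true if each set is replaced by a whole ordering.

**Theorem 1.3.** *Fix $1\le a<b\le\infty$ and $R\ge1$. There are graphs with at most $n$ vertices on which $\Omega(\sqrt{\log n})$ orderings are needed for every $p\in[a,b]$ to have loss at most $R$ in one of them.*

**Organization.** Sections 2 and 3 contain related work and preliminaries. Section 4 proves Theorem 1.2, which Section 5 uses to construct orderings. Section 6 gives the lower bounds. A flow computation and the cases $a\le0$ are treated in the appendix.

## 2 Related work

Chekuri, Quanrud and Torres [CQT22] showed that iterated peeling converges for every supermodular density, including $p$-mean DSG with $p\ge1$. Their bound on the number of iterations depends on the ratio of the largest marginal value to the optimum. Fast constant-factor peeling algorithms for $p>1$ appear in [CT23, FLP23]. In all of these algorithms the ordering depends on $p$. The bad example of [VBK21a] concerns minimum-degree peeling, and we know of no earlier lower bound for arbitrary orderings.

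Simultaneous approximation of all $\ell_p$ norms has been studied for covering, scheduling and facility location by Golovin et al. [GGKT08]. Gupta, Moondra and Singh [GMS22] call a small list of solutions covering all norms a *portfolio*. They obtain logarithmic-size portfolios for facility location and also study nested ones. The lower bounds in these papers likewise play off many solutions, each suited to its own $p$. A difficulty particular to our setting is that an ordering may use an arbitrary part of each solution.

We use several known tools. Section 4 combines flow gadgets for piecewise linear functions of cardinality (see [VBK21b]), the truncated blocking-flow argument of [CQT22], and the approximation of a convex function by few tangents [Rot92]. Section 5 uses the earliest-deadline-first rule from scheduling.

## 3 Preliminaries

Graphs are simple and have at least one edge. In running times we assume that there are no isolated vertices and that real arithmetic, including powers and logarithms, has unit cost. The notation $\tilde O$ hides factors polylogarithmic in $n$ and $1/\varepsilon$.

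Write $f_p(S)=\sum_{v\in S}d_S(v)^p$ and $M_p(\emptyset)=0$. For $p\in[1,\infty]$ we always write $\theta=1/p\in[0,1]$. Let $\Delta$ be the maximum degree, let $k=M^*_{-\infty}$ be the degeneracy, and let $Z$ be a maxcore. Thus $G[Z]$ has minimum degree $k$, and $Z$ can be found in linear time [MB83]. Put
$$L=\max\{\ln(\Delta+1),L_0\},\qquad \ell=\ln L,$$
where $L_0$ is a sufficiently large absolute constant.

**Proposition 3.1.** *The following hold.*

1. *$M_p(S)$ is nondecreasing in $p$, and $M_1^*\le2k$.*
2. *If $S$ spans an edge, then $\varphi_S(\theta)=\ln M_{1/\theta}(S)$ is convex on $[0,1]$.*
3. *If $\emptyset\ne S\subseteq U$ and $p>0$, then $M_p(U)\ge(|S|/|U|)^{1/p}M_p(S)$.*

Part 1 is standard (see [CT23]), part 2 is Hölder's inequality, and part 3 follows from $d_U(v)\ge d_S(v)$.

## 4 A fast approximation scheme for all $p\ge1$

We prove a version of Theorem 1.2 that gives fewer sets on short intervals. Theorem 1.2 is the case $I=[0,1]$.

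**Theorem 4.1.** *Let $I\subseteq[0,1]$ be a closed interval of length $\eta>0$, and let $\varepsilon\in(0,\frac12]$. In deterministic $\tilde O(m/\varepsilon^3)$ time one can find $O(1+\sqrt{\eta L/\varepsilon})$ sets such that, for every $\theta\in I$, one of them satisfies $M_p(S)\ge(1-\varepsilon)M_p^*$.*

We call the output for $\varepsilon=\frac12$ a *portfolio for $I$*. The following lemma, proved in Appendix A, handles one exponent.

**Lemma 4.2.** *For $p\in[1,\infty)$, a set of loss at most $(1+\varepsilon)^3$ can be found in deterministic $\tilde O(m/\varepsilon^2)$ time.*

*Proof of Theorem 4.1.* Let $\Phi(\theta)=\ln M^*_{1/\theta}$. This function is convex and nonincreasing, and $\Phi(0)=\ln\Delta$. The closed neighborhood $S^\star$ of a vertex of maximum degree satisfies $\varphi_{S^\star}(\theta)\ge\ln\Delta-\theta L$. Hence $\Phi$ is $L$-Lipschitz.

Choose $O(L/\varepsilon)$ positive grid points $\theta_j\in I$ so that every $\theta\in I$ has a grid point in $[\theta,\theta+\varepsilon/L]$. Apply Lemma 4.2 at each grid point. The resulting sets and $S^\star$ are the *candidates*. Let $T_j$ be the best candidate at $\theta_j$, and put $\psi_j=\varphi_{T_j}(\theta_j)$ and $\sigma_j=\varphi'_{T_j}(\theta_j)$. Then $\psi_j\ge\Phi(\theta_j)-3\varepsilon$. By convexity,
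$$\psi_h\ge\varphi_{T_j}(\theta_h)\ge\psi_j+\sigma_j(\theta_h-\theta_j)\quad\text{for all }h,j. \tag{1}$$
It follows that $\sigma_j$ is nondecreasing in $\theta_j$. Also $\sigma_j\in[-L,0]$, because $\psi_j-\sigma_j\theta_j\le\varphi_{T_j}(0)\le\ln\Delta$ and $\psi_j\ge\ln\Delta-\theta_jL$.

Divide $I\times[-L,0]$ into a $t\times t$ array of equal cells, where $t=\lceil\sqrt{\eta L/\varepsilon}\rceil$. The monotone sequence $(\theta_j,\sigma_j)$ occupies at most $2t-1$ cells. Keep one set $T_j$ from each occupied cell. If $h$ and $j$ share a cell, then two applications of (1) give
$$\varphi_{T_j}(\theta_h)\ge\psi_h-(\sigma_h-\sigma_j)(\theta_h-\theta_j)\ge\psi_h-\varepsilon.$$
Given $\theta\in I$, take $\theta_h\in[\theta,\theta+\varepsilon/L]$ and the set $T_j$ kept for its cell. Then
$$\varphi_{T_j}(\theta)\ge\varphi_{T_j}(\theta_h)\ge\Phi(\theta_h)-4\varepsilon\ge\Phi(\theta)-5\varepsilon.$$
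Replacing $\varepsilon$ by $\varepsilon/5$ gives the guarantee. The calls to Lemma 4.2 take $\tilde O(m/\varepsilon^3)$ time, and evaluating all candidates on the grid takes $\tilde O(m/\varepsilon^2)$ time. ∎

## 5 Approximation via a single ordering

We now prove the upper bounds in Theorem 1.1, with $L=O(\log n)$ in place of $\log n$. Listing a portfolio in order of size already gives loss $O(\sqrt L)$ on $[1,\infty]$. Two observations lead to the optimal bound. For large $p$, a set tolerates being placed in a much larger prefix. For $p$ near $1$, a set can be shrunk considerably at little cost, which lets us spread the portfolio over many sizes.

### 5.1 Shrinking a subgraph

**Lemma 5.1.** *Given a nonempty $S\subseteq V$ and $\alpha\in(0,1]$, in $\tilde O(m)$ time one can find $S'\subseteq S$ with $|S'|\le3\alpha|S|$ and no isolated vertex in $G[S']$, such that for all $U\supseteq S'$ and all $p\in[1,\infty]$,*
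$$M_p(S)\le2\alpha^{\theta-1}\left[\Big(\frac{|U|}{\alpha|S|}\Big)^{\theta}M_p(U)+k\right]. \tag{2}$$

*Proof.* It suffices to treat finite $p$ and take a limit. Let $H=\{v\in S:d_S(v)\ge2k/\alpha\}$. Since $M_1(S)\le2k$, we have $|H|\le\alpha|S|$ and
$$\sum_{v\in S\setminus H}d_S(v)^p\le(2k/\alpha)^{p-1}\cdot2k|S|. \tag{3}$$
If $H=\emptyset$, take $S'=\emptyset$. Otherwise, partition $H$ into the classes
$$H_j=\{v\in S:2^jk/\alpha\le d_S(v)<2^{j+1}k/\alpha\},\qquad 1\le j\le J,$$
with $H_J\ne\emptyset$. Then $|S|>2^J/\alpha$, so $J+1\le\alpha|S|$.

Consider the following $J+1$ equations in $x\in[0,1]^S$:
$$\sum_ux_u=\alpha|S|,\qquad\sum_ux_u|N(u)\cap H_j|=\alpha\sum_{v\in H_j}d_S(v)\quad(1\le j\le J).$$
The constant vector $\alpha$ is a solution. While more than $J+1$ coordinates are fractional, pick $J+2$ of them and move along a kernel vector supported on them until one becomes integral. This takes $O(|S|J^3)$ time in total, and $J=O(\log n)$. The support $Y$ of the final solution has size at most $\alpha|S|+J+1\le2\alpha|S|$.

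Put $S'=H\cup Y$. The equations show that the average of $d_{S'}$ over a nonempty $H_j$ is at least $2^jk$. By convexity,
$$\sum_{v\in H_j}d_{S'}(v)^p\ge|H_j|(2^jk)^p\ge(\alpha/2)^p\sum_{v\in H_j}d_S(v)^p.$$
Deleting isolated vertices from $S'$ does not change $f_p(S')$. Summing over $j$ and using (3), we obtain
$$f_p(S)^\theta\le(2/\alpha)f_p(U)^\theta+2k\alpha^{\theta-1}|S|^\theta$$
for every $U\supseteq S'$. Dividing by $|S|^\theta$ gives (2). ∎

### 5.2 Ordering by deadlines

**Lemma 5.2.** *Suppose each of the sets $Y_i\subseteq V$ has a nominal size $s_i\in\{2^h:h\in\mathbb Z\}$ with $|Y_i|\le3s_i$. Suppose the sets are divided into classes, where class $c$ has a tolerance $r_c>0$ and at most $\mu_c$ sets of each nominal size. Let $\Gamma=\sum_c\mu_c/r_c$. Then there is an ordering in which each set $Y_i$ of class $c$ lies in a prefix of size at most $6\Gamma r_cs_i$.*

*Proof.* Sort the sets by their deadlines $r_cs_i$. List the new vertices of each set in turn, followed by all remaining vertices. The sets of class $c'$ with deadline at most $D$ have total nominal size at most $2\mu_{c'}D/r_{c'}$, by a geometric sum. So all sets with deadline at most $D$ together contain at most $6\Gamma D$ vertices. ∎

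### 5.3 Proof of the upper bounds

Both constructions below use polylogarithmically many calls to Theorem 4.1 and Lemma 5.1, so they take $\tilde O(m)$ time.

**The case $a>1$.** Put $\theta_0=1/a$ and $Q=\sqrt{L/\ell}$. Note that $Q\ge e^{\ell/3}$. For integers $0\le c<\theta_0\ell$, let class $c$ be a portfolio for
$$I_c=[\theta_0-(c+1)/\ell,\ \theta_0-c/\ell]\cap[0,1].$$
It has $O(Q)$ sets. Give each set the largest power of two not exceeding its size as its nominal size, and put $r_c=Q^{1+c/\ell}$. Then $\Gamma=O(\sum_cQ^{-c/\ell})=O(1)$.

By Lemma 5.2 and Proposition 3.1(3), the loss at $\theta\in I_c$ is $O(r_c^\theta)$. Finally,
$$r_c^\theta\le Q^{(1+c/\ell)(\theta_0-c/\ell)}\le Q^{\theta_0}=(L/\ell)^{1/(2a)}.$$

**The case $0<a\le1$.** Put $R=\sqrt L/\ell^{3/2}$, so that $R\ge e^{\ell/3}$. For $1\le c\le\lceil\log_2L\rceil$, let $\eta_c=2^{-c}$ and take a portfolio $S_1,S_2,\dots$ for
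$$I_c=[1-2\eta_c,\ 1-\eta_c].$$
It has $O(1+\sqrt{\eta_cL})$ sets.

Let $s_i=2^h$, where $h$ is the largest integer with $2^h\le|S_i|$ and $h\equiv i\pmod{2^c}$. Apply Lemma 5.1 to $S_i$ with $\alpha_i=s_i/|S_i|$. Since $\alpha_i>2^{-2^c}$, we have $\alpha_i^{\theta-1}\le4$ on $I_c$. The shrunken sets $S_i'$, with nominal sizes $s_i$, form class $c$. The congruence condition gives
$$\mu_c=O\big(1+\eta_c^{3/2}\sqrt L\big).$$
Put $r_c=R^{1+\eta_c}$. Add one more class consisting of $Z$, with tolerance $1$ and with its size rounded down to a power of two. Then
$$\Gamma\le1+O(\ell/R)+O\Big(\sum_c(\eta_c\ell)^{3/2}e^{-\eta_c\ell/3}\Big)=O(1),$$
because $x^{3/2}e^{-x/3}$ has bounded sum over any geometric progression of ratio $2$.

Apply Lemma 5.2. Some prefix $U_0\supseteq Z$ has size $O(|Z|)$, so $M_p(U_0)=\Omega(k)$ for all $p\ge a$. This gives constant loss for $a\le p\le1$. It also gives constant loss when $1-1/L\le\theta\le1$, since in that range
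$$M_p^*\le\Delta^{1-\theta}(M_1^*)^\theta\le2ek.$$

Every other $\theta$ lies in some $I_c$. Choose $S_i$ of loss at most $2$ from the portfolio for $I_c$, and a prefix $U\supseteq S_i'$ of size $O(r_cs_i)$. We have $r_c^\theta\le R^{(1+\eta_c)(1-\eta_c)}\le R$. Therefore (2) gives
$$M_p^*=O\big(R\,M_p(U)+k\big).$$
So one of $U$ and $U_0$ has loss $O(R)$. ∎

The case $a=0$ is in Appendix B. For $a<0$, any ordering that starts with the endpoints of an edge has loss at most $\Delta<n$.

## 6 Lower bounds for orderings

In this section we prove Theorem 1.3 and the lower bounds in Theorem 1.1 for $a>0$. Appendix C treats $a\le0$.

**Proof outline.** We take a disjoint union of $K$ graphs of roughly equal size, where the $i$-th graph is the best one for an exponent $p_i$. A prefix that is good for $p_i$ must contain a substantial part of a component with index near $i$, and must not contain too much else. Small parts of a component lose density. A weighting of the positions in the ordering then shows that few indices can be served.

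### 6.1 The construction

Let $\delta\le q\le d\le q^2$ be powers of two, and put $N=q^2$. Fix a set $\Sigma\subseteq\mathbb F_q$ of size $\delta$ and a $(d/q)$-to-one map $\pi:\mathbb F_q\to[q^2/d]$. The bipartite graph $B(q,\delta,d)$ has *points* $\mathbb F_q^2$ and *hubs* $\Sigma\times[q^2/d]$. The point $(u_1,u_2)$ is adjacent to the hubs $(\sigma,\pi(u_1+\sigma u_2))$ for $\sigma\in\Sigma$.

Points have degree $\delta$ and hubs have degree $d$. There are $N$ points and $\delta N/d\le N$ hubs.

**Lemma 6.1.** *Let $1<p<\infty$, $0<\gamma\le\min\{1,p-1\}$ and $\lambda=\delta^\theta d^{1-\theta}$. The full vertex set of $B(q,\delta,d)$ has $M_p\ge\lambda/2$. Every subset $X$ satisfies $M_1(X)\le2\delta$ and*
$$f_p(X)\le\lambda^p|X|\big[(|X|/N)^\gamma+\delta^{-\gamma}+(\delta/d)^\gamma\big].$$

*Proof.* In the full graph the hubs contribute $N\lambda^p$ to $f_p$, which proves the first claim. Every edge contains a point, which proves the second.

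Let $Y$ be the set of points in $X$, and put $x=|Y|/N$. For a hub $w$, let $h(w)=|N(w)\cap Y|/d$. The average of $h$ over all hubs is $x$.

Each $\sigma\in\Sigma$ partitions the points into hub neighborhoods. Under the uniform measure on points these partitions are pairwise independent, because $(u_1+\sigma u_2,\,u_1+\sigma'u_2)$ is uniform for $\sigma\ne\sigma'$. Hence the conditional expectations of $\mathbf 1_Y-x$ with respect to these partitions are orthogonal projections onto mutually orthogonal subspaces. By Bessel's inequality their squared norms sum to at most $x$. Thus $\mathbb E h^2\le x^2+x/\delta$, where $\mathbb E$ averages over hubs. Since $0\le h\le1$, Hölder's inequality gives
$$\mathbb Eh^p\le\mathbb Eh^{1+\gamma}\le(\mathbb Eh)^{1-\gamma}(\mathbb Eh^2)^\gamma\le x\,(x^\gamma+\delta^{-\gamma}).$$
So the hubs contribute at most $\lambda^p|Y|(x^\gamma+\delta^{-\gamma})$ to $f_p(X)$. The points contribute at most $|Y|\delta^p\le\lambda^p|Y|(\delta/d)^\gamma$. ∎

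**The family of components.** The parameters are a large integer $s$ and numbers $\theta_0\in(0,1)$, $\eta\in(0,\theta_0/2]$ and $c\in(0,1/8]$. Put
$$q=2^s,\qquad K=\big\lfloor\sqrt{c\eta s/3}\big\rfloor,\qquad\tau=K/\eta,\qquad\gamma=\min\{1,\,1/\theta_0-1\}.$$
For $j\in[K]$, let $\theta_j=\theta_0-j/\tau$ and $p_j=1/\theta_j$, and define $d_j$ and $\delta_j$ by
$$\log_2d_j=\big\lfloor\tfrac32s+2j\tau\theta_0-j^2\big\rfloor,\qquad\log_2\delta_j=\big\lfloor(1-c)s-2j\tau(1-\theta_0)-j^2\big\rfloor.$$
Since $2j\tau+j^2\le3K^2/\eta\le cs$, we have
$$\tfrac12q^{11/8}\le d_j\le q^{13/8},\qquad\tfrac12q^{3/4}\le\delta_j\le q^{1-c}.$$
Thus $B_j=B(q_j,\delta_j,d_j)$ is defined for any power of two $q_j\in[q,q^{5/4}]$. Moreover, $1/\delta_j$ and $\delta_j/d_j$ are at most $q^{-1/4}$. Write $N_j=q_j^2$.

Define
$$\Lambda_i=2^{i^2}q^{1+(1-\theta_i)/2-c\theta_i}.$$
Using $2j\tau(\theta_0-\theta_i)-j^2=i^2-(i-j)^2$, we get
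$$\tfrac12\Lambda_i2^{-(i-j)^2}\le\delta_j^{\theta_i}d_j^{1-\theta_i}\le\Lambda_i2^{-(i-j)^2}.$$

Consider any graph having $B_1,\dots,B_K$ as vertex-disjoint parts with no edges leaving them. For a vertex set $X$, write $y_j=|X\cap B_j|$. For $J\subseteq[K]$, put
$$F_i^J(X)=\sum_{j\in J}2^{-(i-j)^2}y_j\,(y_j/N_j)^\gamma.$$
Lemma 6.1 gives
$$M_{p_i}^*\ge\Lambda_i/4,\qquad\sum_jf_{p_i}(X\cap B_j)\le\Lambda_i^{p_i}\Big(F_i^{[K]}(X)+2q^{-\gamma/4}|X|\Big). \tag{4}$$

### 6.2 One ordering serves few exponents

Given $J$ and $\rho\ge1$, say that a nonempty prefix $X$ *serves* $i$ if $F_i^J(X)\ge|X|/\rho$.

**Lemma 6.2.** *Suppose $N_j=N$ for all $j\in J$, and let $\beta=\gamma/(1+\gamma)$. Fix any ordering.*

1. *A prefix that serves some index has size at most $12\rho N$.*
2. *For $T\ge0$, the prefixes containing at most $T$ vertices of $\bigcup_{j\in J}B_j$ together serve at most $(12/\gamma)\,\rho^{1-\beta}(T/N)^\beta$ indices.*

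*Proof.* Part 1 follows from $y_j\le2N$ and $\sum_{h\in\mathbb Z}2^{-h^2}\le3$, which give $F_i^J(X)\le12N$.

For part 2, give the $t$-th vertex of $\bigcup_{j\in J}B_j$ in the ordering weight $t^{\beta-1}$ if $t\le T$, and weight $0$ otherwise. Let $W_j$ be the weight of $B_j$. Then $\sum_jW_j\le T^\beta/\beta\le2T^\beta/\gamma$. Put
$$V_i=\sum_{j\in J}2^{-|i-j|/2}W_j.$$
Since $\sum_{h\in\mathbb Z}2^{-|h|/2}\le6$, we have $\sum_iV_i\le12T^\beta/\gamma$.

Suppose a prefix $X$ contains $t$ of these vertices, where $1\le t\le T$. Each has weight at least $t^{\beta-1}$, so $y_j\le W_jt^{1-\beta}$. As $(1-\beta)(1+\gamma)=1$, this gives $y_j^{1+\gamma}\le W_j^{1+\gamma}|X|$. Consequently,
$$\frac{F_i^J(X)}{|X|}\le N^{-\gamma}\sum_{j\in J}\big(2^{-|i-j|/2}W_j\big)^{1+\gamma}\le N^{-\gamma}V_i^{1+\gamma}.$$
If $X$ serves $i$, then $V_i\ge N^\beta\rho^{\beta-1}$. Comparing with the bound on $\sum_iV_i$ proves part 2. ∎

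For a target loss $R\ge1$, set
$$\rho=2(4R)^{1/(\theta_0-\eta)}.$$
By (4), a prefix of loss at most $R$ at $p_i$ satisfies
$$f_{p_i}(X)\ge(\Lambda_i/4R)^{p_i}|X|\ge(2/\rho)\,\Lambda_i^{p_i}|X|. \tag{5}$$

**Lemma 6.3.** *Let $G$ be the disjoint union of $B_1,\dots,B_K$, with all $q_j=q$. If $2q^{-\gamma/4}\le1/\rho$, then any ordering has loss at most $R$ at no more than $42\rho/\gamma$ of the exponents $p_i$.*

*Proof.* By (4) and (5), each such index is served, with $J=[K]$. Apply both parts of Lemma 6.2 with $T=12\rho N$, and use $\beta\le\frac12$. ∎

### 6.3 Proof of the lower bounds

Take $s=\lfloor\frac14\log_2n\rfloor$ and $c=1/8$. The graph of Lemma 6.3 has at most $2Kq^2\le n$ vertices. We may assume $R\le s$. In each application below, $\rho$ is polynomial in $s$ and $\gamma\ge1/\ln s$, so the hypothesis of Lemma 6.3 holds for large $s$.

*Proof of Theorem 1.1(1) and (2), lower bounds.* Let $\eta=1/\ln s$, so $K=\Theta(\sqrt{s/\ln s})$. Take $\theta_0=1/a$ if $a>1$, and $\theta_0=1-1/\ln s$ otherwise. For large $s$, all $p_i$ lie in $[a,b]$. An ordering of loss $R$ on $[a,b]$ therefore satisfies $K\le42\rho/\gamma$. Since $(\gamma K)^\eta=O(1)$,
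$$R=\Omega\big((\gamma K)^{\theta_0-\eta}\big)=\Omega\big((\gamma K)^{\theta_0}\big).$$
If $a>1$, then $\gamma$ is a positive constant, and $R=\Omega((s/\ln s)^{1/(2a)})$. Otherwise $\gamma=\Theta(1/\ln s)$, and $R=\Omega(\gamma K)=\Omega(\sqrt s/(\ln s)^{3/2})$. ∎

*Proof of Theorem 1.3.* Choose constants $\theta_0<1$ and $0<\eta\le\theta_0/2$ with $[\theta_0-\eta,\theta_0]\subseteq[1/b,1/a]$. Then $K=\Theta(\sqrt s)$. By Lemma 6.3, each ordering has loss at most $R$ at only $O(1)$ of the $K$ exponents. ∎

## 7 Conclusion

A single ordering achieves a constant factor on a fixed interval $[a,b]$ with $a<b$ exactly when $b\le1$. We determined the optimal loss up to a constant factor for $b>1$ and $a>0$. We also showed that about $\sqrt{\log n}$ separate subgraphs are necessary and sufficient for constant loss on $[1,\infty]$.

Two quantitative gaps remain. For $a=0$ our bounds differ by a factor of $(\log\log n)^{3/2}$, and for $a<0$ we have not determined the exponent of $n$. It would also be useful to know whether a simple local peeling rule attains the bounds of Theorem 1.1.

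## A Omitted proofs from Section 4

We use two facts about flows. Augmenting by a blocking flow strictly increases the residual distance from the source to the sink [Din70]. A blocking flow in a network with $M$ arcs can be found in $O(M\log M)$ time [ST83].

*Proof of Lemma 4.2.* Let $g$ be the piecewise linear interpolant of $x^p$ at $0$ and at the powers $(1+\varepsilon)^j$, $j\ge0$. For integers $0\le x\le\Delta$,
$$x^p\le g(x)\le(1+\varepsilon)^px^p.$$
By convexity, on $[0,\Delta]$ we can write $g(x)=\sum_jc_j(x-t_j)_+$ with $O(L/\varepsilon)$ terms, where $c_j>0$ and $t_j\ge0$. Put $F(S)=\sum_{v\in S}g(d_S(v))$.

We describe a test that, given $\lambda>0$, does one of two things. It certifies that $F(S)\le\lambda|S|$ for all $S$, or it finds a nonempty $S$ with $F(S)\ge\lambda|S|/(1+\varepsilon)$.

The network has a source, a sink, a node for each vertex, and a gadget node $(v,j)$ whenever $d_V(v)>t_j$. Its $O(mL/\varepsilon)$ arcs are:

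- from the source to $(v,j)$, with capacity $c_j(d_V(v)-t_j)$;
- from $(v,j)$ to each $u\in N(v)$, with capacity $c_j$;
- from $(v,j)$ to $v$, with infinite capacity;
- from each vertex to the sink, with capacity $\lambda$.

Let $h=\lceil\log_{1+\varepsilon}n\rceil$. Run $2h$ blocking-flow phases, stopping early if the flow is maximum. This takes $\tilde O(m/\varepsilon^2)$ time, and afterwards the residual distance to the sink exceeds $2h+1$.

Suppose all source arcs are saturated, and fix $S$. A gadget $(v,j)$ with $v\in S$ sends at most $c_j|N(v)\setminus S|$ outside $S$. So it sends at least $c_j(d_S(v)-t_j)_+$ into $S$. Since $S$ receives at most $\lambda|S|$, we get $F(S)\le\lambda|S|$.

Otherwise, let $S_i$ be the set of vertices at residual distance at most $2i$ from the source. Then $S_1\ne\emptyset$. For $i\le h$, every vertex of $S_i$ has a saturated sink arc, so $S_i$ receives $\lambda|S_i|$.

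A gadget $(v,j)$ sending flow to $S_i$ has residual distance at most $2i+1$. Hence $v\in S_{i+1}$, and the arcs from this gadget to $N(v)\setminus S_{i+1}$ are saturated. It therefore sends at most $c_j(d_{S_{i+1}}(v)-t_j)$ into $S_i$. Summing gives $\lambda|S_i|\le F(S_{i+1})$. Some $i\le h$ satisfies $|S_{i+1}|\le(1+\varepsilon)|S_i|$, and we return $S_{i+1}$.

With $\lambda=\mu^p$, the test either certifies $M_p^*\le\mu$ or returns $S$ with $M_p(S)\ge\mu/(1+\varepsilon)^2$. It must return a set if $\mu<1$, and it must give a certificate if $\mu>(1+\varepsilon)^2\Delta$. Binary search over powers of $1+\varepsilon$ finds a value $\mu$ at which it returns a set, while at $(1+\varepsilon)\mu$ it gives a certificate. That set has loss at most $(1+\varepsilon)^3$. ∎

## B Omitted proofs from Section 5

*Proof of Theorem 1.1(3), upper bound.* Note that
$$\kappa=\max_{\theta\in[1/b,1]}\theta\big(\tfrac32-\theta\big)\ge\tfrac12.$$
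Put $R=L^\kappa$. Take a portfolio $S_1,\dots,S_K$ for $[0,1]$, where $K=O(\sqrt L)$. Shrink $S_i$ to $S_i'$ using Lemma 5.1 with
$$\alpha_i=\min\Big\{1,\ \frac{|Z|}{3LK|S_i|}\Big\}.$$
The ordering lists the new vertices of the following sets:

1. the sets $S_i'$, in increasing order of $\alpha_i|S_i|$;
2. the set $Z$;
3. the sets $S_i$, in increasing order of size;
4. the set $V$.

Let $U_0$ be the prefix at the end of step 2. The graph $G[U_0]$ has no isolated vertex, and $|U_0\setminus Z|\le|Z|/L$. Hence $M_0(U_0)\ge k^{1-1/L}\ge k/e$. This gives constant loss on $[0,1]$, and it gives $M_p(U_0)\ge k/e$ for all $p\ge1$.

Now let $\theta\in[1/b,1]$, and choose $S_i$ of loss at most $2$.

Suppose $(|Z|/|S_i|)^\theta\le R$. Step 3 places $S_i$ in a prefix of size at most $2|Z|+K|S_i|$. By Proposition 3.1(3), that prefix has loss $O(R+K^\theta)=O(R)$.

Otherwise $\theta>0$ and $|Z|/|S_i|>R^{1/\theta}\ge L^{3/2-\theta}$, so $\alpha_i=\Omega(L^{-\theta})$. Step 1 places $S_i'$ in a prefix of size at most $3K\alpha_i|S_i|$. By (2), either that prefix or $U_0$ has loss
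$$O\big(\alpha_i^{\theta-1}K^\theta\big)=O\big(L^{\theta(1-\theta)+\theta/2}\big)=O(R).\qquad∎$$

## C Omitted proofs from Section 6

For a power of two $Q$, let $A_Q=B(Q,Q,Q)$. This graph is $Q$-regular and has $2Q^2$ vertices. It is a point-line incidence graph, so two vertices have at most one common neighbor. Counting paths of length two gives $\sum_{v\in X}d_X(v)(d_X(v)-1)\le|X|(|X|-1)$. By convexity, for $X\subseteq A_Q$ and $x\ge1$,
$$M_1(X)\ge x\quad\Longrightarrow\quad|X|\ge(x-1)^2. \tag{6}$$

### C.1 The lower bound for $a=0$

Let $\theta^*=\max\{3/4,1/b\}<1$, so that $\kappa=\theta^*(\frac32-\theta^*)$. Use the family of Section 6.1 with
$$s=\lfloor\tfrac14\log_2n\rfloor,\qquad\eta=1/\ln s,\qquad\theta_0=\theta^*+\eta,\qquad c=(1-\theta^*)/8.$$
Then every $p_i$ lies in $(1,b]$, the number $\gamma$ is bounded below by a positive constant, and $\beta=1-\theta_0$.

Put $h=\lceil3\log_2s\rceil$. Split $[K]$ into intervals $J_0,\dots,J_h$ of nearly equal length $\Theta(\sqrt s/(\ln s)^{3/2})$. For $j\in J_g$, set $q_j=2^gq$. Let $G$ be the disjoint union of all the $B_j$ and $A_Q$, where $Q=2^hq$. For large $n$, it has at most $n$ vertices.

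Suppose an ordering has loss $R\le s$ on $[0,b]$. As before, put $\rho=2(4R)^{1/\theta^*}$, so $\rho=O(s^{4/3})$.

**The prefix for $p=0$.** Some prefix $X_0$ has $M_0(X_0)\ge Q/R$. Let $w$ be the fraction of $X_0$ outside $A_Q$. Applying $M_0\le M_1$ within each part and using Lemma 6.1, we get
$$Q/R\le(2q^{1-c})^w\,M_1(X_0\cap A_Q)^{1-w}\le(2q^{-c})^wQ.$$
Thus $w=O(\ln s/s)$. Since $2q^{1-c}<Q/R$, we also have $M_1(X_0\cap A_Q)\ge Q/R$. By (6),
$$Q^2/(4s^2)\le|X_0|\le4Q^2.$$

Let $g$ be the largest integer in $[0,h]$ for which $N=4^gq^2$ satisfies $12\rho N<|X_0|$. Such an integer exists because $|X_0|\ge s^4q^2/4$. Also $g<h$, because $|X_0|\le4Q^2$. Hence $|X_0|\le48\rho N$.

**The prefixes for the exponents $p_i$.** Let $i$ lie in the middle third of $J_g$, and let $X$ be a prefix of loss at most $R$ at $p_i$. We bound the contributions to $f_{p_i}(X)/(\Lambda_i^{p_i}|X|)$ other than $F_i^{J_g}(X)/|X|$.

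- The error term in (4) contributes $2q^{-\gamma/4}$.
- The indices outside $J_g$ contribute $2^{-\Omega(|J_g|^2)}$.
- The graph $A_Q$ contributes at most $(Q/\Lambda_i)^{p_i}=q^{-\Omega(1)}$, because $Q\le2s^3q$ and $\Lambda_i\ge q^{1+(1-\theta^*)/4}$.

Their sum is less than $1/\rho$ for large $s$. By (5), $X$ serves $i$ with $J=J_g$. Lemma 6.2(1) then gives $|X|<|X_0|$, so $X\subseteq X_0$. In particular, $X$ contains at most
$$T=w|X_0|=O(\rho N\ln s/s)$$
vertices of the graphs $B_j$. Lemma 6.2(2) now yields $|J_g|=O(\rho\,(\ln s/s)^\beta)$. Since $\beta=1-\theta^*-1/\ln s$, it follows that
$$\rho=\Omega\big(s^{3/2-\theta^*}/(\ln s)^{5/2-\theta^*}\big).$$
Finally, $R=\Omega(\rho^{\theta^*})$ and $\theta^*(\frac52-\theta^*)\le\frac32$. Therefore $R=\Omega(s^\kappa/(\ln s)^{3/2})$. ∎

### C.2 The lower bound for $a<0$

Two exponents suffice. Let $p_0=\max\{a,-1\}$ and $p=\min\{b,2\}$, and put
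$$\eta=1-1/p,\qquad c=\eta/4,\qquad\xi=c|p_0|/2.$$
Let $q$ be the largest power of two with $4q^2\le n$, and put $\delta=\lceil q^{1-c}\rceil$ and $D=\lceil q^{2-\xi}\rceil$. Let $G$ be the disjoint union of $A_q$ and the complete bipartite graph $K_{\delta,D}$. It has at most $4q^2$ vertices.

With $\lambda=\delta^{1-\eta}D^\eta\ge q^{1+\eta/2}$, we have $M_p^*\ge\lambda/2$ and $M_{p_0}^*\ge q$. Suppose an ordering has loss at most $R=q^\zeta$ at both exponents, where $\zeta>0$ is a sufficiently small constant depending on $a$ and $b$. We derive a contradiction for large $q$.

Let $X_1$ be a prefix of loss at most $R$ at $p$, and suppose it contains $y$ vertices from the larger side of $K_{\delta,D}$. The smaller side contributes at most $\delta y^p$ to $f_p(X_1)$. Every other vertex has degree at most $q\le\lambda/(4R)$. Since $f_p(X_1)\ge(\lambda/2R)^p|X_1|$, we get $\delta y^p\ge(\lambda/4R)^p|X_1|$, that is,
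$$|X_1|\le(4R)^p\,y\,(y/D)^{p-1}.$$
Using $y\le D$ and $y\le|X_1|$, we obtain
$$|X_1|\le(4R)^pD,\qquad y\ge D(4R)^{-1/\eta}.$$

Let $X_0$ be a prefix of loss at most $R$ at $p_0$. Then $M_1(X_0)\ge q/R>2\delta$, while every subgraph of $K_{\delta,D}$ has average degree at most $2\delta$. So $M_1(X_0\cap A_q)\ge q/R$. By (6),
$$|X_0|\ge(q/R-1)^2>(4R)^pD.$$
Hence $X_1\subseteq X_0$, and $X_0$ contains at least $y$ vertices of degree at most $\delta$. Since $p_0<0$,
$$M_{p_0}(X_0)\le\delta\,(4q^2/y)^{1/|p_0|}=O\big(q^{\,1-c/2+\zeta/(\eta|p_0|)}\big)<q/R.$$
This contradiction proves $\nu_{a,b}(n)=n^{\Omega(1)}$ and completes the proof of Theorem 1.1. ∎
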